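\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\crn}{cr}

\begin{document}
\title{Crossing numbers of cones of multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cone $CG$ of a graph $G$ is obtained by adding a new vertex and joining it by one edge to every vertex of $G$. Motivated by a question of Richter, Alfaro, Arroyo, Der\v n\'ar, and Mohar asked for the least possible crossing number $f(k)$ of the cone of a graph whose crossing number is at least $k$, where parallel edges are allowed. They proved that $f(k)\ge k+\sqrt{k/2}$ for all $k$ and that $f(k)\le k+\sqrt{3k}$ for infinitely many $k$. We solve this problem by showing that
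\[f(k)=k+\left\lceil\sqrt{2k}\,\right\rceil\]
for every $k\ge 0$. The lower bound comes from a sharp inequality for the number of crossings among the chords of a circle with weighted points.
\end{abstract}

\section{Introduction}\label{sintro}

This paper determines how little the crossing number of a multigraph can grow when a vertex adjacent to all other vertices is added. We begin with definitions and background, and then state the results.

Graphs are finite and have no loops, but they may have parallel edges. We draw them on the sphere. A drawing is {\em good} if edges meet only at common ends or in proper crossings, no three edges cross at one point, adjacent edges do not cross, and any two edges cross at most once. The {\em crossing number} $\crn(G)$ is the least number of crossings in a drawing of $G$, and it is attained by a good drawing; see \cite{Schaefer} for background. The {\em cone} $CG$ consists of $G$, a new vertex $a$ called the {\em apex}, and one edge $av$ for each vertex $v$ of $G$. We write $z_+:=\max\{z,0\}$.

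The cone of $K_n$ is $K_{n+1}$, so cones arise in inductive approaches to the Harary--Hill Conjecture \cite{HH} on $\crn(K_n)$. (That conjecture was recently proved by other means \cite{OpenAI}; see also \cite{Balko}.) Richter asked whether $\crn(G)\ge\crn(K_n)$ implies $\crn(CG)\ge\crn(K_{n+1})$ for $n\ge5$. Alfaro, Arroyo, Der\v n\'ar, and Mohar \cite{AADM} showed that it does not, and they posed the problem of determining
\[f(k):=\min\{\crn(CG):\crn(G)\ge k\}\]
for each integer $k\ge0$. They proved that $f(k)\ge k+\sqrt{k/2}$ and gave examples with $f(k)\le k+\sqrt{3k}$ for infinitely many $k$. Thus $f(k)-k$ has order $\sqrt k$. To our knowledge neither constant has been improved since.

The next two theorems, which are proved in Section \ref{smain}, improve both bounds to the point where they meet.

\begin{thm}\label{UB}
For every $k\ge1$ there is a graph $G$ such that $\crn(G)=k$ and $\crn(CG)\le k+\lceil\sqrt{2k}\,\rceil$.
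\end{thm}

\begin{thm}\label{LB}
For every graph $G$, $\crn(CG)\ge\crn(G)+\sqrt{2\crn(G)}$.
\end{thm}

Since $f(0)=0$ and $k+\sqrt{2k}$ is increasing, these theorems solve the problem.

\begin{cor}\label{exact}
For all $k\ge0$, $f(k)=k+\lceil\sqrt{2k}\,\rceil$.
\end{cor}

\begin{rem}{\rm
The values of $f(1),\dots,f(5)$ are $3,4,6,7,9$. If $G$ is required to be simple, then the corresponding values are $3,5,6,8,10$ \cite{AADM}. For simple graphs it is conjectured in \cite{AADM} that the least increase is asymptotic to $\sqrt2\,k^{3/4}$. That is a different problem, and we do not address it.}
\end{rem}

As in \cite{AADM}, we use the fact that the edges of $G$ that cross no edge at the apex form a one-page drawing, that is, they behave like chords of a circle. The idea of saving crossings by moving one side of a large cut to a second page is also used there. The new ingredient is the next inequality, which holds whether or not the drawing is optimal. It is proved in Section \ref{schord}.

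\begin{thm}\label{ineq}
Fix a good drawing of $CG$. For each $v\in V(G)$, let $d(v)$ be an integer that is at least the number of crossings on $av$, and let $t:=\sum_v d(v)$. For each $e\in E(G)$, let $c(e)$ be the number of edges of $G$ that cross $e$. Then the number of crossings between edges of $G$ is at most
\[\frac{t^2}2+\sum_{e=uv\in E(G)}\big(c(e)-d(u)-d(v)\big)_+.\]
\end{thm}

\section{Proofs of Theorems \ref{UB} and \ref{LB}}\label{smain}

We first construct the graphs of Theorem \ref{UB}, and then derive Theorem \ref{LB} from Theorem \ref{ineq}. The examples in \cite{AADM} arise from one small graph by giving all edges the same multiplicity. Our graphs use unequal multiplicities, and only two of their vertices are hidden from the apex.

\begin{defn}\label{Gk}{\rm
Let $k\ge1$, $t:=\lceil\sqrt{2k}\,\rceil$, $p:=\lfloor t/2\rfloor$, and $q:=\lceil t/2\rceil$. Since $k\le\lfloor t^2/2\rfloor=2pq$, we can choose $\lambda_1,\dots,\lambda_q,\lambda'_1,\dots,\lambda'_q\in\{0,\dots,p\}$ with sum $k$. The graph $G_k$ has vertices $u,v,y_0,\dots,y_p,y'_0,\dots,y'_p$ and the following edges.
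\begin{enumerate}
\item The {\em frame} consists of the edge $uv$ and the paths $uy_0\cdots y_pv$ and $uy'_0\cdots y'_pv$, with every edge taken $2k$ times.
\item The {\em spokes at $v$} are the edges $vy_i$ and $vy'_i$ for $0\le i<p$.
\item The {\em spokes at $u$} are one edge $uy_{\lambda_j}$ for each $j$ with $\lambda_j\ge1$, and one edge $uy'_{\lambda'_j}$ for each $j$ with $\lambda'_j\ge1$.
\item The {\em outer edges} are $p$ copies of $y_0y'_0$ and $q$ copies of $y_py'_p$.
\end{enumerate}}
\end{defn}

We say that spokes $uy_\lambda$ and $vy_i$ {\em conflict} if $i<\lambda$, and likewise for $uy'_\lambda$ and $vy'_i$. There are exactly $k$ conflicting pairs. A spoke at $u$ is in at most $p$ of them, and a spoke at $v$ is in at most $q$.

\begin{proof}[Proof of Theorem \ref{UB}]
One copy of each frame edge gives a theta graph. In any embedding it has three faces, each bounded by a cycle. Let $O$ be the face that is not incident with the edge $uv$.

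Embed the frame with parallel edges close together. Draw the spokes as chords of the two faces other than $O$, and draw the outer edges in $O$ without crossings. The crossings are exactly the $k$ conflicting pairs. Place the apex in $O$ between the two bundles of outer edges. It can be joined to every $y_i$ and $y'_i$ without crossings, to $u$ with $p$ crossings, and to $v$ with $q$ crossings. Thus $\crn(G_k)\le k$ and $\crn(CG_k)\le k+t$.

Suppose that $G_k$ has a good drawing with fewer than $k$ crossings. Then fewer than $2k$ edges are crossed, so each frame edge has an uncrossed copy. These copies form a theta graph, and every other edge lies in one of its faces. The outer edges must lie in $O$. If a spoke at $u$ lies in $O$, then its ends alternate with $y_0,y'_0$ on the boundary of $O$, so it crosses at least $p$ outer edges. Similarly, a spoke at $v$ that lies in $O$ crosses at least $q$ outer edges. Hence each spoke in $O$ crosses at least as many outer edges as it has conflicts. Two conflicting spokes that both avoid $O$ lie in the same face and have alternating ends, so they cross each other. This gives at least $k$ crossings, a contradiction.
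\end{proof}

We turn to Theorem \ref{LB}. An optimal drawing of $CG$ need not contain an optimal drawing of $G$, so we bound the sum in Theorem \ref{ineq} in terms of the number of excess crossings.

\begin{proof}[Proof of Theorem \ref{LB}]
Take a good drawing of $CG$ with $\crn(CG)$ crossings. Let $d(v)$ be the number of crossings on $av$, and let $t:=\sum_v d(v)$. Let $k:=\crn(G)$, and write the number of crossings between edges of $G$ as $k+x$, where $x\ge0$. Then $\crn(CG)=k+x+t$, so we must show that $k\le(t+x)^2/2$.

Any set $R\subseteq E(G)$ can be {\em rerouted} as follows. Take a thin disc around the edges at the apex, with the vertices of $G$ on its boundary. Delete the apex and redraw the edges of $R$ as chords of this disc. A redrawn edge $uv$ has at most $d(u)+d(v)$ crossings with edges outside $R$. Two redrawn edges cross once if their four ends are distinct and alternate around the apex, and otherwise they do not cross. The result is a drawing of $G$, so rerouting saves at most $x$ crossings.

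For $e=uv$, let $s(e):=(c(e)-d(u)-d(v))_+$. The edges at one vertex $v$ do not cross each other before or after rerouting. Rerouting those with $s(e)>0$ therefore shows that
\begin{equation}\label{star}
\sum_{e\ni v}s(e)\le x\qquad\mbox{for every }v\in V(G).
\end{equation}

Next let $Z$ be the set of edges $uv$ with $d(u)=d(v)=0$, and let $z$ be the number of crossings between edges of $G$ that involve an edge of $Z$. Suppose that the ends of $uv,u'v'\in Z$ alternate around the apex. The edges $au,av,au',av'$ are uncrossed, so the cycle $auv$ separates $u'$ from $v'$, and $uv$ already crosses $u'v'$. Hence rerouting a set $R\subseteq Z$ creates no new crossing pair, and it removes every crossing that has exactly one of its edges in $R$. For a uniformly random $R\subseteq Z$ the expected number of such crossings is $z/2$, while for $R=\emptyset$ it is $0$. So either $z=0$ or $z\le2x-1$. In both cases
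\begin{equation}\label{zero}
z\le x+\frac{x^2}2.
\end{equation}

Now delete $Z$ and apply Theorem \ref{ineq} with the same numbers $d(v)$. Every remaining edge has an end $v$ with $d(v)\ge1$, and there are at most $t$ such vertices. By \eqref{star}, the sum in Theorem \ref{ineq} is at most $tx$. Therefore $k+x-z\le t^2/2+tx$, and \eqref{zero} gives
\[k\le\frac{t^2}2+tx+\frac{x^2}2=\frac{(t+x)^2}2.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{ineq}}\label{schord}

Cutting the sphere along the edges at the apex produces a disc. The next definition describes the parts of the drawing that we keep in this disc. Two chords of a circle {\em cross} if their four ends are distinct and alternate.

\begin{defn}\label{system}{\rm
A {\em chord system} $S$ consists of the following data.
\begin{enumerate}
\item There are finitely many pairwise disjoint closed arcs on a circle. Each arc has a distinguished interior point $v$, called a {\em node}, with an integer {\em weight} $d(v)\ge0$. The two open subarcs between $v$ and the ends of its arc are the {\em flanks} of $v$. Points that are not nodes have weight $0$.
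\item There is a finite multiset of chords. Each is either a {\em full chord}, which joins two nodes, or a {\em stub}, which joins a node to a point in a flank of another node. At most $d(v)$ stubs end in each flank of $v$.
\end{enumerate}}
\end{defn}

Let $t(S)$ be the sum of the weights, and let $K(S)$ be the number of crossing pairs of chords. For a chord $e$, let $b(e)$ be the sum of the weights of its ends, and let $\ell(e)$ be the number of chords of $S$ that cross it. Define
\[\pi(e):=\begin{cases}(\ell(e)-b(e))_+&\mbox{if $e$ is a full chord,}\\ \ell(e)-b(e)&\mbox{if $e$ is a stub,}\end{cases}
\qquad\quad\Psi(S):=K(S)-\sum_{e\in S}\pi(e).\]

\begin{obs}\label{delete}
For a chord $g$ of $S$, the number $\ell(g)-\pi(g)$ equals $\min\{\ell(g),b(g)\}$ if $g$ is full and equals $b(g)$ if $g$ is a stub. Moreover,
\[\Psi(S)-\Psi(S-g)=\ell(g)-\pi(g)-h(g),\]
where $h(g)$ counts the chords $e$ crossing $g$ that are stubs or satisfy $\ell(e)>b(e)$.
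\end{obs}

The {\em guard} of a flank of $v$ is the auxiliary chord $g$ that joins the two ends of the flank, so $b(g)=d(v)$. Guards are not chords of $S$, and no two guards cross. The chords of $S$ that cross a guard $g$ are exactly the stubs that end in its flank, so there are at most $b(g)$ of them.

\begin{lem}\label{weak}
Every chord system $S$ with $t(S)=t$ satisfies $\Psi(S)\le t^2/2+t$.
\end{lem}

\begin{proof}
Choose a counterexample with $t$ as small as possible and, subject to this, with the sum of $K(S)$ and the number of stubs as small as possible.

Suppose that all nodes other than some node $v$ have weight $0$. Then the chords at $v$ are full, so they have $\pi\ge0$, and every other chord has $\pi=\ell$. Each crossing involves a chord of the second kind, so $\Psi(S)\le0$. Hence at least two nodes have positive weight.

Choose distinct nodes $v,w$ with $d(v)+d(w)$ as large as possible. Subject to this, choose them so that the number $c$ of chords of $S$ that cross the segment $vw$ is as large as possible. We call these $c$ chords {\em transversals}. Every point other than $v$ and $w$ has weight at most $m:=\min\{d(v),d(w)\}$, and $m\ge1$.

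Let $A$ consist of the chords of $S$ and all guards. A {\em target} is a member of $A$ that has exactly one end in $\{v,w\}$ and crosses some member of $A$. We will find $C\subseteq A$ such that
\begin{enumerate}
\item[(i)] every target crosses a member of $C$,
\item[(ii)] $\sum_{g\in C}b(g)\le2t$, and
\item[(iii)] if $c\ge d(v)+d(w)-1$, then $C$ contains at least $\min\{2,c\}$ transversals.
\end{enumerate}
Deleting $C$ will allow us to lower the weights of $v$ and $w$.

\medskip\noindent{\bf Step 1: Properties (i) and (ii).}
Let $I$ be one of the two open arcs between $v$ and $w$, ordered from $v$ to $w$. A member of $A$ is {\em inner} if both its ends are in $I$. It is a {\em $v$-chord} if it joins $v$ to a point of $I$, and a {\em $w$-chord} if it joins $w$ to a point of $I$. The {\em foot} of a $v$-chord, a $w$-chord, or a transversal is its end in $I$. Apart from inner chords, a $v$-chord crosses exactly the $w$-chords and transversals with an earlier foot. Similarly, apart from inner chords, a $w$-chord crosses exactly the $v$-chords and transversals with a later foot.

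If some $w$-chord crosses a $v$-chord or a transversal, let $g_v$ have the last foot $P$ among all $v$-chords and transversals. If some $v$-chord crosses a $w$-chord or a transversal, let $g_w$ have the first foot $Q$ among all $w$-chords and transversals. In both choices, break ties in favor of a transversal. If both $g_v$ and $g_w$ are defined, then $Q<P$. A target with foot in $I$ that crosses neither $g_v$ nor $g_w$ crosses only inner chords; call it a {\em remaining} target. Let $J$ be a minimal set of inner chords such that every remaining target crosses a member of $J$. By minimality, no two members of $J$ have the same first end or the same last end.

Suppose that $g_v$ is defined and some $g\in J$ has last end $P$. By minimality, $g$ crosses a remaining target $e$. The foot of $e$ precedes $P$ and $e$ does not cross $g_v$, so $e$ is a $v$-chord. As $e$ crosses no $w$-chord, no $w$-chord has an earlier foot than $e$. Thus $g$ crosses every $w$-chord that crosses $g_v$. Since $g_v$ crosses no $v$-chord, it is not needed, and in this case we discard it. Symmetrically, we discard $g_w$ if some member of $J$ has first end $Q$.

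Keep $J$ and those of $g_v,g_w$ that are defined and not discarded. Every target with foot in $I$ crosses a kept chord, and every point of $I$ is an end of at most two kept chords. The ends of $g_v$ and $g_w$ outside $I$ have weights at most $d(v)$ and $d(w)$, respectively. Let $C$ consist of the chords kept for the two choices of $I$. Then (i) holds, and
\[\sum_{g\in C}b(g)\le2\big(t-d(v)-d(w)\big)+2d(v)+2d(w)=2t.\]

\medskip\noindent{\bf Step 2: Property (iii).}
Assume that $c\ge d(v)+d(w)-1$. We claim that $g_v$ and $g_w$ are transversals whenever they are defined. By symmetry, it suffices to rule out that $g:=g_v$ is a $v$-chord. If it is, then it crosses all $c$ transversals and also some $w$-chord $f$. Since $c+1>d(v)$, the chord $g$ is not a guard. So $g\in S$, and $b(g)\le d(v)+d(w)$.

Suppose first that $b(g)>c$. Then $b(g)=d(v)+d(w)$, so both ends of $g$ are nodes. Thus $f$ is not a guard, and $\ell(g)\ge c+1$. The ends of $g$ now contradict the choice of $v$ and $w$.

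Suppose next that $b(g)\le c$. Form $S^*$ by replacing $g$ with a new full chord $g^*$ from $v$ to $w$. The chords that cross $g^*$ are the transversals. They all cross $g$, and each has the same value of $\ell$ in $S^*$ as in $S$. Hence $h(g^*)$, computed in $S^*$, is at most $h(g)$. By Observation \ref{delete},
\begin{align*}
\Psi(S^*)-\Psi(S-g)&=\min\{c,d(v)+d(w)\}-h(g^*)\\
&\ge b(g)-h(g)\ge\Psi(S)-\Psi(S-g).
\end{align*}
So $S^*$ is also a counterexample. The replacement increases neither $K$ nor the number of stubs. If $f\in S$, then it decreases $K$. If $f$ is a guard, then $g$ is a stub, and the number of stubs decreases. This contradicts the choice of $S$ and proves the claim.

Let $j\le4$ be the number of transversals in $C$. Each of them has at least one end among those counted inside the arcs $I$ in Step 1, and its other end has weight at most $m$. By the claim, the estimate in Step 1 improves to
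\[\sum_{g\in C}b(g)\le2\big(t-d(v)-d(w)\big)+jm.\]
If $j<\min\{2,c\}$, add transversals to $C$ until (iii) holds. Each has $b\le2m$, and $jm+2m(2-j)\le4m\le2d(v)+2d(w)$, so (ii) is preserved.

\medskip\noindent{\bf Step 3: A smaller system.}
Form $S'$ from $S$ by deleting the chords in $C\cap S$ and lowering each of $d(v)$ and $d(w)$ by $1$. If a stub of $S$ ends in a flank of $v$ or $w$, then the guard of that flank is a target, so by (i) some stub ending in that flank is deleted. Thus $S'$ is a chord system, and $t(S')=t-2$. For $e\in S'$, we compare the value $\pi'(e)$ in $S'$ with the value $\pi(e)$ in $S$.
\begin{itemize}
\item If $e$ has no end in $\{v,w\}$, then $b(e)$ is unchanged, so $\pi'(e)\le\pi(e)$.
\item Let $e$ join $v$ and $w$. If $c\le d(v)+d(w)-2$, then $\pi'(e)=0$. Otherwise, by (iii), $e$ loses at least two crossings or all of its crossings. In each case $\pi'(e)\le\pi(e)$.
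\item Let $e$ have exactly one end in $\{v,w\}$. If $e$ is not a target, then it is an uncrossed full chord, and $\pi'(e)=\pi(e)=0$. If $e$ crosses a deleted chord, then $\pi'(e)\le\pi(e)$. Otherwise $e$ crosses a guard in $C$ by (i), and $\pi'(e)\le\pi(e)+1$.
\end{itemize}
A guard $g$ crosses at most $b(g)$ chords. Therefore Observation \ref{delete} and (ii) give
\begin{align*}
\Psi(S)-\Psi(S')&\le\sum_{g\in C\cap S}\big(\ell(g)-\pi(g)\big)+\sum_{e\in S'}\big(\pi'(e)-\pi(e)\big)\\
&\le\sum_{g\in C}b(g)\le2t.
\end{align*}
By the minimality of $t$,
\[\Psi(S)\le\frac{(t-2)^2}2+(t-2)+2t=\frac{t^2}2+t,\]
a contradiction.
\end{proof}

The linear term can be removed by scaling.

\begin{lem}\label{strong}
Every chord system $S$ with $t(S)=t$ satisfies $\Psi(S)\le t^2/2$.
\end{lem}

\begin{proof}
Take $M$ copies of each chord and multiply all weights by $M$. The result is a chord system in which $\ell$, $b$, and $\pi$ are multiplied by $M$, while $K$ and $\Psi$ are multiplied by $M^2$. Lemma \ref{weak} gives $\Psi(S)\le t^2/2+t/M$, and we let $M\to\infty$.
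\end{proof}

It remains to pass from drawings to chord systems.

\begin{proof}[Proof of Theorem \ref{ineq}]
The edges at the apex form a star and do not cross each other. Cut the sphere along this star. We obtain a disc whose boundary runs along each edge $av$ twice. Take the vertices $v$ of $G$ as nodes, with weights $d(v)$. Take the two sides of $av$, shortened slightly at the apex, as the flanks of $v$.

Let $F$ be the set of edges of $G$ that cross the star. An edge outside $F$ is a curve in the disc between two nodes, and we record it as a full chord. An edge $uv\in F$ is cut into at least two pieces. We record the piece at $u$ and the piece at $v$ as stubs and ignore the other pieces. Since $uv$ crosses neither $au$ nor $av$, these stubs end in flanks of other nodes. At most $d(w)$ pieces end in each flank of a node $w$, so we have a chord system $S$ with $t(S)=t$. Two recorded curves cross at most once, and not at all if they share an end. Hence they cross exactly when their chords do.

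Let $K$ be the number of crossings between edges of $G$. Let $K_0$ and $K_2$ count those in which, respectively, neither edge and both edges belong to $F$. Let $K'_2\le K_2$ be the number of crossings between two stubs. Then
\[K(S)-\sum_{e\ {\rm stub}}\ell(e)=K_0-K'_2\ge K_0-K_2=K-\sum_{e\in F}c(e).\]
The values of $b$ on the two stubs of an edge $uv\in F$ add up to $d(u)+d(v)$. A full chord $e=uv$ has $b(e)=d(u)+d(v)$ and $\ell(e)\le c(e)$. Therefore
\begin{align*}
\Psi(S)&\ge K-\sum_{e=uv\in F}\big(c(e)-d(u)-d(v)\big)-\sum_{e=uv\notin F}\big(c(e)-d(u)-d(v)\big)_+\\
&\ge K-\sum_{e=uv\in E(G)}\big(c(e)-d(u)-d(v)\big)_+,
\end{align*}
and Lemma \ref{strong} completes the proof.
\end{proof}

\end{document}
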